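\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmq}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}

\title[Partially dissipative systems with random data]{Partially dissipative hyperbolic systems with homogeneous random data: global smooth solutions in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider quasilinear symmetrizable balance laws in $\R^d$ that satisfy the Shizuta--Kawashima condition. The data do not decay at infinity: they are sums of independent random bumps of size $\e$, one at each lattice site. If $d\geq3$ and the bumps have a symmetric law, we prove that redrawing a fraction at most $\exp(-\e^{-c})$ of them produces a stationary field whose solution is global and smooth in the whole space. This solution tends to equilibrium uniformly in $x$, its mean square follows the law $t^{-d/2}$, and it is asymptotically Gaussian.

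An example shows that the redrawing cannot be avoided, and that the fraction is optimal up to the value of $c$. A weaker version of the existence theorem holds in every dimension and for every centered law. The proof combines hypocoercive $L^2$ estimates, concentration of measure and a multiscale resampling procedure.
\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with $n$-component systems of balance laws
\begin{equation}\label{eq:sys}
\partial_tZ+\sum_{j=1}^d\partial_jF^j(Z)=H(Z),\qquad t\geq0,\quad x\in\R^d,
\end{equation}
near the equilibrium $Z=0$. The source $H$ damps some of the components, and the others are conserved. Relaxation models for gases, discrete kinetic equations and the damped Euler system are of this form.

Shizuta and Kawashima \cite{SK} found the condition, now called (SK), under which the damping reaches all the components. Global existence for small Sobolev data was obtained by Hanouzet and Natalini \cite{HN} and Yong \cite{Y}; see also \cite{KY}. Bianchini, Hanouzet and Natalini \cite{BHN} described the large time behavior, and Beauchard and Zuazua \cite{BZ} related (SK) to the Kalman rank condition.

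Later works aimed at weakening the assumptions on the data. Xu and Kawashima \cite{XK} reached the space $B^{d/2+1}_{2,1}$. Crin-Barat and Danchin \cite{CBD} showed that the low frequencies need only be small in $\dot B^{d/2-1}_{2,1}$. Under structure conditions which make the low frequencies purely diffusive, these may be taken in spaces based on $L^p$, $p\leq4$; see \cite{CBD2} and Shou, Xu and Zhang \cite{SXZ}.

All these theorems require the perturbation to vanish at infinity. They do not apply to a medium that fluctuates everywhere with the same small amplitude $\e$, and if the fluctuations are confined to a ball, its radius must be at most a power of $1/\e$. This restriction has a real cause. In general the conserved quantities carry sound waves, and first order systems are not bounded on $L^\infty$ when $d\geq2$ \cite{Br}. A uniformly small wave may come from far away, focus, and leave the neighborhood of the equilibrium.

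One expects, however, that typical fluctuations do not focus. Their mean square should decay like $t^{-d/2}$, as in the final period of homogeneous turbulence \cite{Sa}. Homogeneous random data have been studied for weak solutions of the Navier--Stokes equations \cite{VF}, for scalar convection-diffusion equations \cite{Kr}, and for linear wave equations, where the solution becomes Gaussian \cite{DKRS}. We know of no earlier global result with such data for general multi-dimensional systems \eqref{eq:sys}.

Our purpose is to prove one in infinite volume, at fixed amplitude and for all time. The statement has to allow for the fact that an infinite random medium contains every finite pattern, including those that focus. We show that such patterns are the only obstruction. They can be removed by changing an exponentially small fraction of the data, after which the solution is global, smooth, and obeys the expected statistical laws. No structure is needed beyond symmetrizability, partial dissipation and (SK).

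The way we derive the rate $t^{-d/4}$, from sensitivity estimates and a concentration inequality, is inspired by quantitative homogenization; see Gloria, Neukamm and Otto \cite{GNO} and also \cite[Chap.~9]{AKM}. The removal of bad patterns is in the spirit of the Lov\'asz local lemma \cite{EL,MT}. At each single scale we use a variant of the color-by-color scheme of Fischer and Ghaffari \cite{FG}; see also \cite{BW}.

Section \ref{s:hyp} contains the hypotheses and an outline of the method, and Section \ref{s:main} the statements. The existence theorem is proved in Section \ref{s:proof}. Section \ref{s:app} treats the decay law, the damped Euler system and the counterexample. Standard tools are collected in the Appendix.

\section{Hypotheses and method}\label{s:hyp}

\subsection{Structure of the system}

The functions $F^j$ and $H$ are smooth near $0$. We set $A^j=DF^j(0)$, $A(\xi)=\sum_j\xi_jA^j$ and $L=-DH(0)$, and we assume:
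\begin{itemize}
\item[(H1)] there is a smooth, symmetric, positive definite matrix $S(Z)$ such that all the matrices $S(Z)DF^j(Z)$ are symmetric;
\item[(H2)] $H(0)=0$, $H$ takes its values in the range of $L$, and $S(0)Lv\cdot v\geq\kappa|Lv|^2$ for some $\kappa>0$ and all $v\in\R^n$;
\item[(H3)] (SK): for $\xi\neq0$, no eigenvector of $A(\xi)$ lies in $\ker L$.
\end{itemize}
Conditions (H1) and (H2) hold whenever there is an entropy in the sense of \cite{KY}. The inequality in (H2) is the one used in \cite{CBD}.

After a linear change of unknown, $S(0)=\mathrm{Id}$. Adding multiples of an element of $\ker L$ to $v$ in (H2) shows that the range of $L$ is orthogonal to $\ker L$. Let $\Pi$ be the orthogonal projection onto this range. Then $Lv\cdot v\geq c|\Pi v|^2$, and $(\mathrm{Id}-\Pi)Z$ is the vector of conserved quantities. System \eqref{eq:sys} becomes
\begin{equation}\label{eq:Z}
\partial_tZ+\sum_jA^j\partial_jZ+LZ=\D Q(Z),\qquad \D g:=\Pi g^0+\sum_{j=1}^d\partial_jg^j,
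\end{equation}
where $Q=(Q^0,\dots,Q^d)$ vanishes to second order at $0$.

Let $G(t)$ be the linear semigroup, with symbol $\wh G(t,\xi)=e^{-t(iA(\xi)+L)}$. Write $\jp t=(1+t^2)^{1/2}$ and $\varpi(\xi)=|\xi|^2\jp\xi^{-2}$. As recalled in the Appendix,
\begin{equation}\label{eq:lin}
|\wh G(t,\xi)|\lesssim e^{-c\varpi t},\qquad
|\wh G(t,\xi)\wh\D(\xi)|\lesssim|\xi|e^{-c\varpi t}+e^{-ct}\lesssim\jp\xi\jp t^{-1/2}.
\end{equation}
Both $G(t)$ and the small $C^1$ solutions of \eqref{eq:sys} have a finite speed of propagation $c_0$: two such solutions whose data agree on $B(x,c_0t)$ agree at $(t,x)$.

\subsection{The random data}

Let $s$ be a large integer. A \emph{bump} is a smooth function $f:\R^d\to\R^n$ supported in $[-1,1]^d$. We denote by $E$ the set of bumps with $\|f\|_{C^s}\leq\e$. The \emph{mass} of a bump is $m(f)=\int(\mathrm{Id}-\Pi)f\,dx$. A \emph{configuration} is an element $\omega$ of $E^{\Z^d}$, and it defines the data
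$$Z_0[\omega](x)=\sum_{y\in\Z^d}\omega_y(x-y).$$
We draw the $\omega_y$ independently according to a probability $\mu$ on $E$, and distinguish two cases.
\begin{itemize}
\item[(A)] $d\geq3$ and $\mu$ is invariant under $f\mapsto-f$. We set $\sigma=0$.
\item[(B)] $d\geq1$ and $m(f)=0$ for $\mu$-almost every $f$. We set $\sigma=1$, and keep in $E$ only the bumps of zero mass.
\end{itemize}
The simplest example of (A) is $\omega_y=\pm f$ with independent fair signs. The relevant exponents are
$$a_*=\frac d4+\frac\sigma2>\frac12,\qquad b_*=\frac d4+\min\Big(\frac12,\frac{d-2}4\Big).$$

Fix a scalar bump $\chi$ of integral $1$. Integrating in each variable in turn, one can write any bump as
\begin{equation}\label{eq:dec}
f=\chi\,m(f)+\D g(f),
\end{equation}
where $g(f)$ is linear in $f$, is supported in $[-1,1]^d$, and satisfies $\|g(f)\|_{C^s}\lesssim\|f\|_{C^s}$.

\subsection{The method}

At a given point, the linear solution has typical size $t^{-a_*}$. By \eqref{eq:lin}, a solution of size $t^{-a}$ with $a>1/2$ perturbs the linear flow only slightly \emph{in $L^2$}. No bootstrap in $L^\infty$ is available, because of focusing.

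We use the $L^2$ estimate in a different way. It bounds the sensitivity of $Z(t,x)$ to the individual bumps, and therefore shows that $Z(t,x)$ is close to its expectation. That expectation is negligible, by homogeneity and conservation. To make this rigorous we replace $Z$ by a truncated Picard iterate that is defined for all configurations. The outcome is that a first failure at time $T$, in a region of polynomial size, has probability at most $\exp(-T^c)$.

In infinite volume, failures still occur at every scale. The usual local lemma does not remove them all at once: an event at scale $T$ overlaps $T^d$ events at scale $1$, and its probability is far larger than $\exp(-T^d)$. We remove them scale by scale. In a box of size $T^2$, the resamplings at scales larger than a small power of $T$ change the law by a bounded factor only. The smaller ones have short range, and are absorbed in the sensitivity estimate.

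\section{Main results}\label{s:main}

Hypotheses (H1)--(H3) are in force throughout.

\begin{Thm}\label{thm:global}
Let $1/2<a<a_*$ and, in case {\rm(A)}, let $d/4<b<b_*$. There exist an integer $s$ and $c>0$, depending only on $d,a,b$, with the following property. For every small $\delta>0$ there is $\e_0>0$ such that, if $\e\leq\e_0$ and $\mu$ satisfies {\rm(A)} or {\rm(B)}, one can construct two random configurations $\omega$ and $\wt\omega$, with $\Z^d$-invariant joint law, such that:
\begin{enumerate}
\item the $\omega_y$ are independent with law $\mu$, and
$$\P(\wt\omega_y\neq\omega_y)\leq\exp(-\e^{-c});$$
\item almost surely, \eqref{eq:sys} with data $Z_0=Z_0[\wt\omega]$ has a smooth solution on $\R_+\times\R^d$, and for all $(t,x)$,
\begin{equation}\label{eq:reg1}
|Z(t,x)|+|\nabla Z(t,x)|\leq\delta\jp t^{-a};
\end{equation}
\item in case {\rm(A)}, almost surely and for all $(t,x)$,
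\begin{equation}\label{eq:reg2}
|Z(t,x)-G(t)Z_0(x)|\leq\delta\jp t^{-b}.
\end{equation}
\end{enumerate}
\end{Thm}

\begin{Rmq}
The new bumps are chosen among further samples of $\mu$. For $\omega_y=\pm f$, we only flip a few signs.
\end{Rmq}

\begin{Rmq}
The theorem also gives information on the unmodified field. With probability at least $1-\exp(-\e^{-c}/2)$, the two configurations agree on a ball of radius $R\simeq\exp(\e^{-c}/2d)$. The solution with data $Z_0[\omega]$ then exists, and satisfies the same bounds, in the cone $|x|+c_0t\leq R/2$.
\end{Rmq}

If one accepts a larger fraction of changes, no restriction on the dimension and no symmetry are needed.

\begin{Cor}\label{cor:all}
Let $d\geq1$, $1/2<a<d/4+1/2$ and $\theta>0$. Assume that $\e$ is small enough and that $\int m\,d\mu=0$. Then there is a family of random bumps $\wt\omega$, jointly stationary with $\omega$, such that
$$\P(\wt\omega_y\neq\omega_y)\leq\theta,\qquad \E\|\wt\omega_y-\omega_y\|_{C^s}\leq\theta\e,$$
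and such that, almost surely, the solution with data $Z_0[\wt\omega]$ is global and smooth, with $\|Z(t)\|_{W^{1,\infty}}\lesssim\jp t^{-a}$.
\end{Cor}

The second theorem gives the exact decay law in case (A). Set
$$\Sigma=\E\,m(\omega_0)\otimes m(\omega_0),\qquad \wt\Sigma=\sum_{y\in\Z^d}\E\,m(\wt\omega_0)\otimes m(\wt\omega_y),$$
$$\mathcal C(t)=(2\pi)^{-d}\int_{|\xi|\leq1}\wh G(t,\xi)\,\wt\Sigma\,\wh G(t,\xi)^*\,d\xi.$$

\begin{Thm}\label{thm:decay}
In case {\rm(A)}, the series defining $\wt\Sigma$ converges and $|\wt\Sigma-\Sigma|\lesssim\e^2\exp(-\e^{-c})$. The solution of Theorem \ref{thm:global} satisfies, as $t\to\infty$ and uniformly in $x$,
$$\E\,Z(t,x)\otimes Z(t,x)=\mathcal C(t)+O(t^{-d/4-b}),\qquad \operatorname{tr}\mathcal C(t)\simeq t^{-d/2}\operatorname{tr}\wt\Sigma.$$
Furthermore, the L\'evy--Prokhorov distance between the law of $t^{d/4}Z(t,x)$ and the centered Gaussian law of covariance $t^{d/2}\mathcal C(t)$ tends to $0$.
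\end{Thm}

In particular, the limiting exponent $d/4$ in \eqref{eq:reg1} cannot be improved when $\wt\Sigma\neq0$. The last theorem shows that the modification is necessary, and that the bound on its density has the right form.

\begin{Thm}\label{thm:blowup}
There exist a system in $\R^3$ satisfying {\rm(H1)--(H3)} and a bump $f$ with the following property. For any small $\e$, let $\omega_y=\pm\e f$ with independent fair signs. Then, almost surely, there is no global $C^1$ solution with data $Z_0[\omega]$. Moreover, any random configuration $\wt\omega$ that almost surely yields a global $C^1$ solution satisfies
$$\sup_y\P(\wt\omega_y\neq\omega_y)\geq\exp(-C\e^{-6}).$$
\end{Thm}

\begin{Rmq}
These results concern the low frequencies. We use many derivatives of the bumps, and we use the conservative form of the system, which \cite{CBD} does not require. For $d\leq2$ and nonzero masses we only obtain Corollary \ref{cor:all}.
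\end{Rmq}

\section{Proof of Theorem \ref{thm:global}}\label{s:proof}

\subsection{A priori estimates}

We first fix the parameters. In case (A), increasing $a$ if necessary, we may assume that $b<2a$ and that $b<a_*+\gamma$ for some $0<\gamma<\min(a-1/2,1/2)$. In case (B) we set $\gamma=0$, and all statements involving $b$ are to be ignored. With $\lambda(t)=\delta\jp t^{-a}$, we have
\begin{equation}\label{eq:conv}
\int_0^t\frac{\lambda(\tau)\,d\tau}{\jp{t-\tau}^{1/2}}\lesssim\delta,\qquad
\int_0^t\frac{\lambda(\tau)\jp\tau^{-\sigma/2}\,d\tau}{\jp{t-\tau}^{1/2}}\lesssim\delta\jp t^{-\sigma/2-\gamma}.
\end{equation}
Choose successively $\eta\in(0,1/4]$ and integers $\nu$ and $s$ such that
\begin{equation}\label{eq:param}
\eta d\leq a_*-a,\qquad \eta d\leq a_*+\gamma-b,\qquad N:=2^\nu\geq\frac{24}{\eta^2},\qquad s\eta\geq N(2d+1).
\end{equation}
Implicit constants may depend on these parameters and on the system, but not on $\delta$ or $\e$. We then take $\delta$ small, and finally $\e$ small. Distances between sites are measured in the sup norm.

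\begin{Def}
A configuration $\omega$ is \emph{$T$-regular} if \eqref{eq:sys} with data $Z_0[\omega]$ has a smooth solution on $[0,T)\times\R^d$ that satisfies \eqref{eq:reg1} and, in case {\rm(A)}, \eqref{eq:reg2}.
\end{Def}

Regularity is a local property.

\begin{Lem}\label{lem:patch}
Let $h\geq8(c_0T+1)$. Assume that, for each $z\in h\Z^d$, the configuration $\omega$ coincides on $z+[-3h/4,3h/4]^d$ with some $T$-regular configuration. Then $\omega$ is $T$-regular.
\end{Lem}

\begin{proof}
Restrict the solution associated with $z$ to the cube $z+(-5h/8,5h/8)^d$. These open cubes cover $\R^d$. By finite speed of propagation, the restrictions agree on the overlaps, and the same holds for the linear solutions.
\end{proof}

We can therefore do all the analysis on tori. The next estimate expresses that the solution lives at frequencies $|\xi|\lesssim t^{-1/2}$.

\begin{Lem}\label{lem:smooth}
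Let $Z$ be a smooth solution on $[0,T)$, on a torus of any size, that satisfies \eqref{eq:reg1}. Then
$$\|Z(t)\|_{L^2}+\jp t^{s/2}\|\nabla^sZ(t)\|_{L^2}\lesssim\|Z_0\|_{H^s},\qquad 0\leq t<T.$$
\end{Lem}

\begin{proof}
Let $X$ be the supremum of the left-hand side over $[0,T']$, where $T'<T$. Let $Z^\flat$ be the part of $Z$ with frequencies $|\xi|\leq1$. For $k\in\{0,s\}$ consider
$$\mathcal E_k=\sum_{|\alpha|=k}\Big(\int S(Z)\partial^\alpha Z\cdot\partial^\alpha Z+\big(\mathcal K(D)\partial^\alpha Z\,\big|\,\partial^\alpha Z\big)_{L^2}\Big)\simeq\|\nabla^kZ\|_{L^2}^2,$$
with $\mathcal K$ as in \eqref{eq:K}.

Differentiate the first term by means of the symmetrized equation, and the second by means of \eqref{eq:Z}. The linear contributions are controlled by \eqref{eq:K}. All the others are $O(\delta\|\nabla^kZ\|_{L^2}^2)$, because of \eqref{eq:moser}, because $|S(Z)-\mathrm{Id}|+|\nabla_{t,x}Z|\lesssim\delta$, and because $\mathcal K(D)\D$ is bounded on $L^2$. Since $\varpi\geq1/2$ for $|\xi|\geq1$, we obtain
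\begin{equation}\label{eq:damp}
\mathcal E_k'+c\,\mathcal E_k\lesssim\|\nabla^kZ^\flat\|_{L^2}^2.
\end{equation}
On the other hand, Duhamel's formula, \eqref{eq:lin} and \eqref{eq:moser} give
\begin{align*}
\|\nabla^kZ^\flat(t)\|_{L^2}&\lesssim\frac{\|Z_0\|_{L^2}}{\jp t^{k/2}}+\int_0^{t/2}\frac{\lambda(\tau)\|Z\|_{L^2}}{\jp t^{(k+1)/2}}\,d\tau+\int_{t/2}^t\frac{\lambda(\tau)\|\nabla^kZ\|_{L^2}}{\jp{t-\tau}^{1/2}}\,d\tau\\
&\lesssim\jp t^{-k/2}\big(\|Z_0\|_{L^2}+\delta X\big).
\end{align*}
Inserting this in \eqref{eq:damp} yields $X\lesssim\|Z_0\|_{H^s}+\delta X$.
\end{proof}

By the classical local theory \cite{Ma}, such a solution extends smoothly beyond $T$. The lemma and the continuous dependence on the data also show that, among the configurations of a given period, the $T$-regular ones form a closed set. All the events below are therefore measurable.

On the torus of side $2T^2$ we have $\|Z_0[\omega]\|_{H^s}\lesssim\e T^d$. If $\e\leq T^{-3d}$, then $Z$ and $G(t)Z_0$ are $O(T^{-2d})$ in $W^{1,\infty}$ as long as \eqref{eq:reg1} holds. Since $a,b<d$, a continuity argument and Lemma \ref{lem:patch} show that, for $T$ a large integer,
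\begin{equation}\label{eq:base}
\text{if }\e\leq T^{-3d},\text{ then every configuration is $T$-regular.}
\end{equation}

\subsection{The probability of a first failure}

The following proposition is the core of the proof.

\begin{Prop}\label{prop:key}
Let $\ell$ be an integer, large enough in terms of $\delta$, and let $T=\ell^N$. Let $u=(u_y)$ be independent random variables indexed by $(\Z/2T^2\Z)^d$. Let $\omega=\Psi(u)$ be a $2T^2$-periodic configuration such that:
\begin{enumerate}
\item changing $u_y$ affects $\omega$ only within distance $2^{d+1}\ell^2$ of $y$;
\item the law of $\omega$ is invariant under the translations of $2\ell^2\Z^d$ and, in case {\rm(A)}, under $\omega\mapsto-\omega$;
\item $\omega$ is almost surely $\ell$-regular.
\end{enumerate}
Then
$$\P\big(\omega\text{ is $\sqrt T$-regular but not $T$-regular}\big)\leq e^{-\ell}.$$
\end{Prop}

\begin{proof}
All norms are taken on the torus of side $2T^2$.

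\subsubsection*{First step. A local approximation}
Fix $\varphi\in C_c^\infty(B(0,1))$ with $\wh\varphi(\xi)=1+O(|\xi|^s)$. For $0\leq t\leq T$ set
$$M=M(t)=\jp t^{-1/2+\eta},\qquad \varphi_t=M^d\varphi(M\,\cdot),\qquad \|f\|_{(t)}=\|\jp{D/M}^{d+2}f\|_{L^2}.$$
The Cauchy--Schwarz inequality in Fourier variables and \eqref{eq:lin} give
\begin{gather}
\|f\|_{L^2}\leq\|f\|_{(t)},\qquad \|f\|_{W^{1,\infty}}\lesssim M^{d/2}\|f\|_{(t)},\label{eq:bern}\\
\|\varphi_t*G(t)f\|_{(t)}\lesssim\|f\|_{L^2},\qquad \|\varphi_t*G(t-\tau)\D g\|_{(t)}\lesssim\jp{t-\tau}^{-1/2}\|g\|_{L^2}.\label{eq:ker}
\end{gather}

Let $\psi$ be a smooth cutoff on $\R^n$, equal to $1$ on the unit ball and supported in the ball of radius $2$. The truncated nonlinearity $Q_\tau(z)=\psi(z/\lambda(\tau))Q(z)$ satisfies
$$|Q_\tau|\lesssim\lambda(\tau)^2,\qquad |DQ_\tau|\lesssim\lambda(\tau),\qquad |D^2Q_\tau|\lesssim1.$$
For $t<\ell$ and all $p\geq0$, set $Y^p(t)=Z(t)$, which exists by (3). For $\ell\leq t\leq T$, set $Y^0(t)=0$ and
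$$Y^{p+1}(t)=\varphi_t*G(t)Z_0+V^{p+1}(t),\qquad V^{p+1}(t)=\int_0^t\varphi_t*G(t-\tau)\D Q_\tau(Y^p(\tau))\,d\tau.$$
We stop after $\ell$ iterations and write $Y=Y^\ell$, $V=V^\ell$. These fields are defined whether or not $Z$ exists after time $\ell$.

Suppose now that $\omega$ is $T'$-regular, with $\ell\leq T'\leq T$. We have
$$\jp{\xi/M}^{d+2}|1-\wh\varphi(\xi/M)|\lesssim|\xi/M|^s.$$
Hence, for $\ell\leq t\leq T'$, Lemma \ref{lem:smooth} and \eqref{eq:param} give
$$\|Z-\varphi_t*Z\|_{(t)}\lesssim M^{-s}\jp t^{-s/2}T^d\leq\ell^{-s\eta}T^d\leq T^{-d-1}.$$
The same bound holds with $G(t)Z_0$ in place of $Z$. As $Q(Z)=Q_\tau(Z)$, Duhamel's formula, \eqref{eq:ker} and \eqref{eq:conv} yield
$$\sup_{[\ell,T']}\|Z-Y^{p+1}\|_{(t)}\leq CT^{-d-1}+C\delta\sup_{[\ell,T']}\|Z-Y^p\|_{L^2}.$$
For $p=0$ the last supremum is $O(T^d)$. Taking $C\delta\leq1/2$, we conclude that
\begin{equation}\label{eq:approx}
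\|Z-Y\|_{W^{1,\infty}}+\|Z-G(t)Z_0-V\|_{L^\infty}\lesssim T^{-d-1}\qquad\text{on }[\ell,T'].
\end{equation}

\subsubsection*{Second step. Sensitivity estimates}
Let $\Delta_yf$ be the change in $f$ when $u_y$ is replaced by an independent copy. The estimates of this step hold almost surely.

The function $\Delta_yZ(t)$, $t<\ell$, is supported within distance $C\ell^2$ of $y$. The operator $G(t-\tau)$ enlarges supports by at most $c_0(t-\tau)$, and the convolution with $\varphi_t$ by at most $\jp t^{1/2}$. By induction, for $p\leq\ell$, the function $\Delta_yY^p(t)$ is supported within distance $C\ell(\ell+t)$ of $y$.

In what follows, $(c_y)$ is any real sequence with $\sum c_y^2\leq1$. If each $f_y$ is supported within distance $R\geq1$ of $y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:overlap}
\Big\|\sum_y|c_y||f_y|\Big\|_{L^2}\lesssim R^{d/2}\max_y\|f_y\|_{L^2}.
\end{equation}
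The function $\Delta_yZ_0$ is bounded and supported within distance $C\ell^2$ of $y$. In case (B), by \eqref{eq:dec}, it equals $\D g_y$ for some $g_y$ with the same two properties. In both cases, \eqref{eq:ker} and \eqref{eq:overlap} imply
\begin{equation}\label{eq:data}
\Big\|\varphi_t*G(t)\sum_yc_y\Delta_yZ_0\Big\|_{(t)}\lesssim\ell^{2d}\jp t^{-\sigma/2}.
\end{equation}
Define
$$\beta_p=\sup_{y,\ \ell\leq t\leq T}\jp t^{\sigma/2}\|\Delta_yY^p(t)\|_{(t)},\qquad
\alpha_p=\sup_{(c_y),\ \ell\leq t\leq T}\jp t^{\sigma/2}\Big\|\sum_yc_y\Delta_yY^p(t)\Big\|_{(t)}.$$
We have $\alpha_0=\beta_0=0$, and $\|\Delta_yZ(\tau)\|_{L^2}\lesssim\ell^d$ for $\tau<\ell$. Since $|DQ_\tau|\lesssim\lambda(\tau)$, it follows from \eqref{eq:ker}, \eqref{eq:conv} and \eqref{eq:data} that $\beta_{p+1}\leq C\ell^{3d}+C\delta\beta_p$. Therefore
\begin{equation}\label{eq:beta}
\|\Delta_yY^p(\tau)\|_{L^2}\lesssim\ell^{3d}\jp\tau^{-\sigma/2},\qquad0\leq\tau\leq T.
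\end{equation}

To bound $\alpha_p$, we estimate $J(\tau)=\sum_yc_y\Delta_y\big(Q_\tau(Y^p(\tau))\big)$. Set $\tau_1=\ell^{8/\eta}$ and $r=5d/\eta$.

If $\tau\leq\tau_1$, we use \eqref{eq:overlap} with $R=C\ell\tau_1$, together with \eqref{eq:beta}, and find
$$\|J(\tau)\|_{L^2}\lesssim\lambda(\tau)(\ell\tau_1)^{d/2}\ell^{3d}\jp\tau^{-\sigma/2}\leq\ell^r\lambda(\tau)\jp\tau^{-\sigma/2}.$$

If $\tau>\tau_1$, Taylor's formula and the Cauchy--Schwarz inequality give, pointwise,
$$|J|\lesssim\lambda(\tau)\Big|\sum_yc_y\Delta_yY^p\Big|+\Big(\sum_yc_y^2|\Delta_yY^p|^2\Big)^{1/2}\Big(\sum_y|\Delta_yY^p|^2\Big)^{1/2}.$$
By duality in $(c_y)$ and \eqref{eq:bern}, the last factor is at most $CM(\tau)^{d/2}\alpha_p\jp\tau^{-\sigma/2}$ at every point. The $L^2$ norm of the preceding factor is bounded by \eqref{eq:beta}. Moreover, by \eqref{eq:param} and for $\ell$ large,
$$\ell^{3d}M(\tau)^{d/2}\jp\tau^{-\sigma/2}=\ell^{3d}\jp\tau^{-a_*+\eta d/2}\leq\ell^{3d}\tau_1^{-\eta d/2}\jp\tau^{-a}=\ell^{-d}\jp\tau^{-a}\leq\lambda(\tau).$$

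Thus, for all $\tau\in[0,T]$,
$$\|J(\tau)\|_{L^2}\lesssim(\ell^r+\alpha_p)\lambda(\tau)\jp\tau^{-\sigma/2}.$$
Using \eqref{eq:ker} and \eqref{eq:conv} again, we deduce that
$$\Big\|\sum_yc_y\Delta_yV^{p+1}(t)\Big\|_{(t)}\lesssim\delta(\ell^r+\alpha_p)\jp t^{-\sigma/2-\gamma}.$$
With \eqref{eq:data}, this gives $\alpha_{p+1}\leq C\ell^r+C\delta\alpha_p$, whence $\alpha_p\lesssim\ell^r$. One more use of duality and \eqref{eq:bern} shows that, for $\ell\leq t\leq T$ and all $x$,
\begin{equation}\label{eq:sens}
\sum_y\big|\Delta_y(Y,\nabla Y)(t,x)\big|^2\lesssim\ell^{2r}\jp t^{-2a_*+\eta d},\qquad
\sum_y|\Delta_yV(t,x)|^2\lesssim\ell^{2r}\jp t^{-2a_*-2\gamma+\eta d}.
\end{equation}

\subsubsection*{Third step. The expectations}
Let $\sqrt T\leq t\leq T$. By (2), the functions $\E Z_0$ and $\E Q_\tau(Y^{\ell-1}(\tau))$ are $2\ell^2$-periodic, and they are bounded. Their nonzero frequencies belong to $\pi\ell^{-2}\Z^d$, while $\ell^{-2}/M(t)\geq T^{1/16}$. As $\wh\varphi$ decays rapidly, these frequencies contribute $O(T^{-d-1})$ to $\E Y$, $\E\nabla Y$ and $\E V$.

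At frequency $0$ we have $\wh G=e^{-tL}$, and $|e^{-tL}\Pi|\leq e^{-ct}$. The conserved part of $\E Z_0$ has zero average, by symmetry in case (A) and by assumption in case (B). So the data contribute $O(e^{-ct})$. The nonlinear term contributes at most
$$C\int_0^te^{-c(t-\tau)}\lambda(\tau)^2\,d\tau\lesssim\lambda(t)^2.$$
Altogether,
\begin{equation}\label{eq:mean}
|\E Y(t,x)|+|\E\nabla Y(t,x)|+|\E V(t,x)|\lesssim\lambda(t)^2+T^{-d-1}.
\end{equation}
For $\ell$ large, this is much smaller than $\delta\jp t^{-a}$ and $\delta\jp t^{-b}$.

\subsubsection*{Last step. Concentration}
We apply Proposition \ref{prop:BLM} to each component of $Y$, $\nabla Y$ and $V$. For $t\geq\sqrt T$, the choice \eqref{eq:param} ensures that $\ell^{-2r}\jp t^{\eta d}\geq\ell^2$. Hence \eqref{eq:sens} and \eqref{eq:mean} give, for each $(t,x)$ with $\sqrt T\leq t\leq T$,
\begin{equation}\label{eq:tail}
\P\Big(|Y|+|\nabla Y|\geq\tfrac12\delta\jp t^{-a}\ \text{ or }\ |V|\geq\tfrac12\delta\jp t^{-b}\Big)\leq Ce^{-c\delta^2\ell^2}.
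\end{equation}

Assume that $\omega$ is $\sqrt T$-regular but not $T$-regular. Let $T'\in[\sqrt T,T)$ be the largest time for which it is $T'$-regular. The solution extends beyond $T'$ and the torus is compact, so one of \eqref{eq:reg1}, \eqref{eq:reg2} is an equality at some point $(T',x)$.

By Lemma \ref{lem:smooth}, the functions $Z$, $\nabla Z$ and $G(t)Z_0$ are $CT^d$-Lipschitz in $(t,x)$ up to time $T'$. Consider the grid of mesh $T^{-3d}$ in space and time, starting at time $\sqrt T$. At some grid point with $t\leq T'$, one of the two left-hand sides exceeds three quarters of its bound. By \eqref{eq:approx}, the event in \eqref{eq:tail} occurs at that point. There are at most $\ell^C$ grid points, and the proposition follows.
\end{proof}

\subsection{Resampling at one scale}

Let $(X,\pi)$ be a standard probability space and $h$ a positive integer. For $z\in h\Z^d$, we call $z+[0,h)^d$ a \emph{block} and $z+[-h,h)^d$ a \emph{box}. Let $\mathcal B\subset X^{[-h,h)^d}$ be a Borel set of product measure at most $p$, and assume that
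$$q:=2^dp^{1/(2^d+1)}<1.$$
We say that $v\in X^{\Z^d}$ is \emph{bad} on a box if its restriction to that box, translated to the origin, belongs to $\mathcal B$.

\begin{Lem}\label{lem:res}
There is a measurable map $R:(X^\N)^{\Z^d}\to X^{\Z^d}$ that commutes with the translations of $2h\Z^d$ and has the following properties. The value $(Ru)_y$ is one of the entries $u_y^i$, $i\in\N$, and it depends only on the sites within distance $2^dh$ of $y$. If the $u_y^i$ are independent with law $\pi$, on $\Z^d$ or on a discrete torus whose side is a multiple of $2h$, then:
\begin{enumerate}
\item almost surely, $Ru$ is bad on no box;
\item on a given block, $Ru=u^0$ with probability at least $1-q$;
\item on a torus with $K$ sites, the law of $Ru$ has density at most $(1-q)^{-K}$ with respect to the product of the measures $\pi$.
\end{enumerate}
If an involution of $X$ preserves $\pi$ and $\mathcal B$, then $R$ commutes with it.
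\end{Lem}

\begin{proof}
Give the blocks $2^d$ colors according to the parity of $z/h$. Each box contains one block of each color, and each block lies in $2^d$ boxes. Set $\vartheta=p^{1/(2^d+1)}$.

We fix the values of $Ru$ one color after another, and maintain the following property. After $i$ colors, the probability that any given box is bad, when its remaining blocks are drawn from the product measure, is at most $\vartheta^{2^d+1-i}$. This holds for $i=0$.

Call a value on a block of color $i+1$ \emph{admissible} if fixing it gives the bound $\vartheta^{2^d-i}$ in each of the $2^d$ boxes that contain the block. By Markov's inequality, the inadmissible values have measure at most $2^d\vartheta=q$. Take the first admissible value among the restrictions of $u^0,u^1,\dots$ to the block, or that of $u^0$ in the null event that there is none. Two blocks of the same color never share a box, so the property is maintained.

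At the end, each box is bad with a probability that equals $0$ or $1$ and is at most $\vartheta<1$. This proves (1). Given the earlier colors, the blocks of the current color are independent, and each follows the product law conditioned on a set of measure at least $1-q$. This proves (3). Property (2), the range and the symmetries are clear from the construction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

\subsubsection*{First step. Induction on the scales}
Set $t_k=2^{2^k}$ and $h_k=t_k^2$. Let $k_0$ be the largest integer with $t_{k_0}\leq\e^{-1/3d}$. It is as large as we wish when $\e$ is small. For $k>k_0$ put
$$p_k=4\exp(-t_{k-\nu}),\qquad q_k=2^dp_k^{1/(2^d+1)}.$$
Since $t_{k-\nu}=t_k^{1/N}$, we have, with $c=1/(4dN)$ and $\e$ small,
\begin{equation}\label{eq:q}
\sum_{k>k_0}h_k^{d+1}q_k\leq\exp(-\e^{-c}).
\end{equation}
For $k\leq k_0$ let $(E_k,\mu_k)=(E,\mu)$. For $k>k_0$ let $(E_k,\mu_k)=(E_{k-1},\mu_{k-1})^\N$. We construct maps $\Psi_k:E_k^{\Z^d}\to E^{\Z^d}$ such that:
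\begin{itemize}
\item[$(\mathrm a_k)$] $\Psi_k$ commutes with the translations of $2h_k\Z^d$, has range at most $2^{d+1}h_k$, and is odd in case (A);
\item[$(\mathrm b_k)$] if the $u_y$ are independent with law $\mu_k$, on $\Z^d$ or on a torus of side $2h_{k'}$ with $k'>k$, then $\Psi_ku$ is almost surely $t_k$-regular.
\end{itemize}
For $k\leq k_0$ the identity will do, by \eqref{eq:base} with $T=t_{k_0}$. For $k>k_0$ we shall take $\Psi_k=\Psi_{k-1}\circ R_k$, where $R_k$ is given by Lemma \ref{lem:res} with
$$(X,\pi)=(E_{k-1},\mu_{k-1}),\qquad h=h_k,\qquad p=p_k.$$

Assume that this has been done up to level $k-1$. For $v\in E_{k-1}^{[-h_k,h_k)^d}$, let $v^{\rm per}$ be the $2h_k$-periodic extension of $v$, and set
$$\mathcal B'=\{v:\ \Psi_{k-1}v^{\rm per}\text{ is not $t_k$-regular}\}.$$
We take $\mathcal B=\mathcal B'\cup(-\mathcal B')$ in case (A), and $\mathcal B=\mathcal B'$ in case (B). We must check that $\mathcal B'$ has measure at most $p_k/2$.

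Put $j=k-\nu$, $\ell=t_j$ and $T=t_k$, so that $T=\ell^N$ and $\sqrt T=t_{k-1}$. By $(\mathrm b_{k-1})$, the configuration $\Psi_{k-1}v^{\rm per}$ is almost surely $\sqrt T$-regular. It is equal to $\Psi_jw$, where
$$w=R_{j+1}\cdots R_{k-1}v^{\rm per}$$
and the $R_i$ with $i\leq k_0$ are omitted. We apply Lemma \ref{lem:res}(3) to each factor, on the torus of side $2T^2$. It shows that the law of $w$ has density at most
$$\prod_{\max(j,k_0)<i<k}(1-q_i)^{-(2T^2)^d}\leq2$$
with respect to the product of the measures $\mu_j$. Indeed, there are fewer than $\nu$ factors, and each satisfies $q_i\leq C\exp\big(-T^{1/N^2}/(2^d+1)\big)$.

Under that product measure, Proposition \ref{prop:key} applies to $\Psi_j$, by $(\mathrm a_j)$ and $(\mathrm b_j)$. Hence $\mathcal B'$ has measure at most $2e^{-\ell}=p_k/2$, as required.

Property $(\mathrm a_k)$ follows from Lemma \ref{lem:res}. To prove $(\mathrm b_k)$, note that $v=R_ku$ is almost surely bad on no box. The range of $\Psi_{k-1}$ is smaller than $h_k/4$. So, for each $z\in h_k\Z^d$, the configuration $\Psi_{k-1}v$ coincides on $z+[-3h_k/4,3h_k/4]^d$ with the $t_k$-regular configuration obtained by periodizing the box centered at $z$. Lemma \ref{lem:patch} concludes the induction.

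\subsubsection*{Second step. Passing to the limit}
By Kolmogorov's extension theorem, there are fields $u^{(k)}$, $k\geq k_0$, on a single probability space, such that the $u_y^{(k)}$ are independent with law $\mu_k$ and $u_y^{(k-1)}$ is the entry of index $0$ of $u_y^{(k)}$. Set
$$\omega=u^{(k_0)},\qquad \omega^k=\Psi_ku^{(k)}.$$
We have $\omega^k_y=\omega_y^{k-1}$ unless $R_ku^{(k)}\neq u^{(k-1)}$ on one of the at most $2^d$ blocks that meet the range of $\Psi_{k-1}$ around $y$. Therefore
\begin{equation}\label{eq:step}
\P(\omega_y^k\neq\omega_y^{k-1})\leq2^dq_k.
\end{equation}
By the Borel--Cantelli lemma, $\omega_y^k$ is almost surely equal to some $\wt\omega_y$ for all large $k$. The bound in (1) follows from \eqref{eq:q} and \eqref{eq:step}.

Fix $k$. On every bounded set, $\wt\omega$ coincides with $\omega^{k'}$ for some $k'\geq k$, and $\omega^{k'}$ is $t_k$-regular. By Lemma \ref{lem:patch}, $\wt\omega$ is $t_k$-regular. As $k$ is arbitrary, (2) and (3) are proved.

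\subsubsection*{Last step. Stationarity}
Let $\zeta=(\zeta_k)$ be independent of the $u^{(k)}$, with $\zeta_k$ uniform in $(\Z/2h_k\Z)^d$ and $\zeta_{k+1}\equiv\zeta_k$ modulo $2h_k$. Replace each $\Psi_k$ by its conjugate under the translation by $\zeta_k$. This is consistent from one level to the next, by $(\mathrm a_k)$. All the above holds conditionally on $\zeta$, and the joint law of $(\omega,\wt\omega)$ is now $\Z^d$-invariant. \qed

\subsection{Proof of Corollary \ref{cor:all}}

Partition $\Z^d$ into cubes $K$ of $R^d$ sites, using a uniformly translated grid. In each cube, subtract $\chi\sum_{y\in K}m(\omega_y)$ from the bump at one fixed site. This affects a fraction $R^{-d}$ of the sites. The masses being independent and centered, the mean change per site is $O(\e R^{-d/2})$. Choose $R$ so that these two quantities are at most $\theta/2$ and $\theta\e/2$.

The sums of the bumps over the cubes are now independent, have the same law, and have zero mass. The dilation $(t,x)\mapsto(t,x)/R$ preserves (H1)--(H3) and turns these sums into bumps of size $C_R\e$ on the unit lattice. We may thus apply case (B) of Theorem \ref{thm:global}. It redraws each cube with probability at most $\exp(-(C_R\e)^{-c})$, which is negligible for $\e$ small. \qed

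\section{The decay law, the damped Euler system and the counterexample}\label{s:app}

\subsection{Proof of Theorem \ref{thm:decay}}

\subsubsection*{First step. Decay of correlations}
Given $\zeta$, the field $\omega^k$ is symmetric, and its values at two sites more than $2^{d+2}h_k$ apart are independent. For $k=k_0$, this is true of any two distinct sites. Also $\P(\wt\omega_y\neq\omega_y^k\,|\,\zeta)\lesssim q_{k+1}$ by \eqref{eq:step}.

To estimate a correlation at distance $|y-y'|$, we compare $\wt\omega$ with $\omega^k$ for the largest $k\geq k_0$ that gives independence. We obtain, for linear forms $f$ and $g$,
$$|\E f(\wt\omega_y)g(\wt\omega_{y'})|\leq w(y-y')\sup_E|f|\,\sup_E|g|,$$
where $w(0)=1$ and, by \eqref{eq:q},
$$\sum_{y\neq0}|y|w(y)\lesssim\sum_{k>k_0}h_k^{d+1}q_k\leq\exp(-\e^{-c}).$$
This proves the assertions on $\wt\Sigma$. It also gives, for linear forms $f_y$,
\begin{equation}\label{eq:l2}
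\E\Big|\sum_yf_y(\wt\omega_y)\Big|^2\lesssim\sum_y\sup_E|f_y|^2.
\end{equation}
The same bound holds for each $\omega^k$, and conditionally on $\zeta$.

\subsubsection*{Second step. The covariance}
From \eqref{eq:lin} we get, on $\R^d$ and for $t\geq1$,
$$\|G(t)f\|_{L^\infty}\lesssim t^{-d/4}\|f\|_{H^{d+2}},\qquad \|\nabla G(t)f\|_{L^\infty}+\|G(t)\D f\|_{L^\infty}\lesssim t^{-d/4-1/2}\|f\|_{H^{d+2}}.$$
Let $\Gamma=G(t)\chi$, a matrix-valued function with $\|\Gamma\|_{L^\infty}\lesssim t^{-d/2}$. Apply the above inequalities to sums $\sum_yc_yf_y(\cdot-y)$ of translated bumps. By duality in $(c_y)$, we find, uniformly in $x$,
\begin{equation}\label{eq:Gamma}
\sum_y|\Gamma(x-y)|^2\lesssim t^{-d/2},\qquad
\sum_y\Big(|\nabla\Gamma(x-y)|^2+\sup_{f\in E}|G(t)\D g(f)(x-y)|^2\Big)\lesssim t^{-d/2-1}.
\end{equation}
By \eqref{eq:reg2}, \eqref{eq:dec} and \eqref{eq:l2}, the vector $Z(t,x)$ differs by $O(t^{-b})$, in $L^2(\P)$, from
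$$U(t,x)=\sum_y\Gamma(x-y)\,m(\wt\omega_y).$$

In the double sum giving $\E\,U\otimes U$, replace $\Gamma(x-y')$ by $\Gamma(x-y)$. By \eqref{eq:Gamma} and the bound on $\sum|y|w(y)$, the error is $O(t^{-d/2-1/2})$. What remains is
$$\sum_y\Gamma(x-y)\,\wt\Sigma\,\Gamma(x-y)^T.$$
This periodic function of $x$ has gradient $O(t^{-d/2-1/2})$. By Plancherel's theorem, its average is $(2\pi)^{-d}\int|\wh\chi|^2\wh G\wt\Sigma\wh G^*d\xi$, which equals $\mathcal C(t)+O(t^{-d/2-1/2})$. The formula for the covariance follows.

The matrix $\wt\Sigma$ is nonnegative and its range lies in $\ker L$. The upper bound for $\operatorname{tr}\mathcal C(t)$ comes from \eqref{eq:lin}. For the lower bound, let $v\in\ker L$ and $v(t)=\wh G(t,\xi)v$. Then $|v(t)|\leq|v|$, and the equation for $\Pi v(t)$ gives $|\Pi v(t)|\lesssim|\xi||v|$. Since $\frac d{dt}|v(t)|^2\geq-C|\Pi v(t)|^2$, we have $|v(t)|^2\geq|v|^2/2$ whenever $t|\xi|^2$ is small enough. Integrating over these $\xi$ gives the lower bound.

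\subsubsection*{Last step. The Gaussian limit}
Choose $k$ with $h_k\leq t^{1/10}<h_{k+1}$, and define $U^k$ like $U$, with $\omega^k$ in place of $\wt\omega$. The kernel $\Gamma$ is supported in a ball of radius $Ct$. So $U=U^k$ outside an event of probability $Ct^dq_{k+1}$, which decays faster than any power of $t$.

Changing $\zeta$ amounts, in law, to translating $x$ by $O(h_k)$. By \eqref{eq:l2} and \eqref{eq:Gamma}, this changes the conditional covariance of $U^k$ by $O(h_kt^{-d/2-1/2})$. That covariance is therefore $\mathcal C(t)+o(t^{-d/2})$, uniformly in $\zeta$.

Given $\zeta$, the vector $U^k$ is centered, and it is a sum of bounded terms with range of dependence $Ch_k$. Joint cumulants vanish unless the sites form a connected cluster at that range. For $p\geq3$, the cumulants of order $p$ of $t^{d/4}U^k$ are thus bounded by
$$C_p\,t^{pd/4}h_k^{d(p-1)}\sum_y|\Gamma(x-y)|^p\lesssim_p h_k^{d(p-1)}t^{-(p-2)d/4}\leq t^{-(p-2)d/20}.$$
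They tend to $0$, and the method of moments completes the proof. \qed

\subsection{The compressible Euler system with damping}

Consider, with $P'(1)=1$,
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)+\rho u=0.$$
The unknown $Z=(\rho-1,\rho u)$ satisfies (H1)--(H3), with the Hessian of the energy as symmetrizer. The density is the only conserved quantity, so $\wt\Sigma$ is a number.

The density-density entry of $\wh G$ is the solution $e(t,\xi)$ of
$$e''+e'+|\xi|^2e=0,\qquad e(0)=1,\quad e'(0)=0.$$
Computing the two characteristic roots gives
\begin{equation}\label{eq:tel}
e(t,\xi)=e^{-t|\xi|^2}+O\big(|\xi|^2e^{-t|\xi|^2/2}+e^{-ct}\big).
\end{equation}
In case (A), the global solution of Theorem \ref{thm:global} therefore satisfies
$$\E\,|\rho(t,x)-1|^2=\big(\wt\Sigma+o(1)\big)(8\pi t)^{-d/2},$$
and $t^{d/4}(\rho(t,x)-1)$ converges in law to a centered Gaussian variable.

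\subsection{Proof of Theorem \ref{thm:blowup}}

The unknowns are $U=(\rho,u)\in\R\times\R^3$, three vectors $W_j\in\R^4$, and a scalar $v$. Let $\mathcal AU=(\operatorname{div}u,\nabla\rho)$ be the acoustic operator. The system is
$$\partial_tU+\mathcal AU+\sum_j\partial_jW_j=0,\qquad \partial_tW_j+\mathcal AW_j+\partial_jU=-W_j,\qquad \partial_tv=-v+v^2+\rho^2.$$
Conditions (H1) and (H2) hold with $S=\mathrm{Id}$. An eigenvector of $A(\xi)$ with $W=0$ and $v=0$ satisfies $\xi_jU=0$ for all $j$, so (H3) holds too.

Let $f$ be the bump whose component $\rho$ is $\chi$ and whose other components vanish. The equations for $(U,W)$ are linear, and conjugating them by $e^{t\mathcal A}$ reduces them to the telegraph system. For the data $f$, this gives
$$\wh\rho(\tau,\xi)=\cos(\tau|\xi|)\,e(\tau,\xi)\,\wh\chi(\xi).$$
Let $g$ be the integral of this $\rho$ over $\tau\in[t,t+1]$, with $t$ large. By \eqref{eq:tel},
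$$\wh g(\xi)=\cos(t|\xi|)e^{-t|\xi|^2}+O\big(|\xi|e^{-t|\xi|^2/2}+e^{-ct}\jp\xi^{-4}\big).$$
Plancherel's theorem gives $\|g\|_{L^2}^2\simeq t^{-3/2}$, and the remainder contributes $O(t^{-2})$ to $\|g\|_{L^\infty}$.

The main term is the radial wave
$$\frac{\Phi(t+r)-\Phi(t-r)}{2r},\qquad r=|x|,\quad \Phi(r)=r(4\pi t)^{-3/2}e^{-r^2/4t}.$$
It is $O(t^{-2})$ for $r\geq t/2$, and exponentially small for $r<t/2$. Hence
$$\|g\|_{L^1}\geq\|g\|_{L^2}^2/\|g\|_{L^\infty}\gtrsim t^{1/2}.$$
Averaging over a unit cell, we find a point $x$ such that $\sum_y|g(x-y)|\gtrsim t^{1/2}$.

Take $t=C\e^{-2}$ with $C$ large. Give $\omega_y$ the sign of $g(x-y)$ at the $K\lesssim\e^{-6}$ sites that influence the point $x$ before time $t+1$, with any sign where $g(x-y)=0$. Whatever the other bumps are, we then have $\int_t^{t+1}\rho(\tau,x)\,d\tau\geq2$. Since $v(0,x)=0$ and $\partial_\tau(e^\tau v)\geq e^\tau\rho^2$, it follows that $v(t+1,x)\geq4/e>1$. The inequality $\partial_\tau v\geq v^2-v$ now forces $v(\cdot,x)$ to blow up in finite time.

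This pattern has probability $2^{-K}$, so almost surely some translate of it occurs in $\omega$. If $\wt\omega$ almost surely yields a global solution, it must differ from $\omega$ at one of the $K$ sites whenever the pattern occurs. Thus $\sup_y\P(\wt\omega_y\neq\omega_y)\geq2^{-K}/K$. \qed

\section{Appendix}

We first recall the linear estimates. Let $L_{\rm sym}$ be the symmetric part of $L$, whose kernel is $\ker L$. By \cite{SK}, condition (H3) provides real skew-symmetric matrices $K(\xi')$, smooth and odd in $\xi'\in\mathbb S^{d-1}$, such that $(K(\xi')A(\xi'))_{\rm sym}+L_{\rm sym}$ is positive definite. For $\kappa'>0$ small, the Hermitian symbol
$$\mathcal K(\xi)=-i\kappa'|\xi|\jp\xi^{-2}K(\xi/|\xi|)$$
then satisfies, for all $v\in\mathbb C^n$,
\begin{equation}\label{eq:K}
|\mathcal K(\xi)|\leq\tfrac12\jp\xi^{-1},\qquad \operatorname{Re}\Big((\mathrm{Id}+\mathcal K(\xi))(iA(\xi)+L)v\cdot\bar v\Big)\geq c\,\varpi(\xi)|v|^2.
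\end{equation}
The Lyapunov functional of \cite{BZ,CBD} could be used instead. The first bound in \eqref{eq:lin} follows from \eqref{eq:K}. The second follows from the first and from the identity
$$\wh G(t,\xi)\Pi=\Pi e^{-tL}-i\int_0^t\wh G(\tau,\xi)A(\xi)\Pi e^{-(t-\tau)L}\,d\tau.$$

We also used Moser's inequalities \cite{Ma}. If $B$ is smooth, $Q$ vanishes to second order at $0$, $\|Z\|_{L^\infty}$ is small and $|\alpha|=k$, then
\begin{equation}\label{eq:moser}
\|\nabla^kQ(Z)\|_{L^2}\lesssim\|Z\|_{L^\infty}\|\nabla^kZ\|_{L^2},\qquad
\|[\partial^\alpha,B(Z)]\nabla Z\|_{L^2}\lesssim\|\nabla Z\|_{L^\infty}\|\nabla^kZ\|_{L^2}.
\end{equation}
These inequalities are invariant under dilations, so their constants do not depend on the size of the torus.

Finally, the following is a consequence of the exponential Efron--Stein inequality of Boucheron, Lugosi and Massart \cite[Theorem 2 and Corollary 3]{BLM}.

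\begin{Prop}\label{prop:BLM}
Let $f$ be a bounded real function of finitely many independent random variables $u_y$. Let $\Delta_yf$ be the change in $f$ when $u_y$ is replaced by an independent copy. If $\sum_y|\Delta_yf|^2\leq v$ almost surely, then
$$\P(|f-\E f|>x)\leq2e^{-x^2/4v}\qquad\text{for all }x>0.$$
\end{Prop}

\end{document}
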